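\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\St}{\operatorname{St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{op}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\title{The Face Lattice of the Kimura-3 Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kimura-3 model of evolution on a tree defines a toric variety. The facets of its polytope were found by Mauhar, Rusinko and Vernon. We describe the faces of every dimension, for every tree, and use them to determine the singular locus of the variety. For the $m$-claw tree we give explicit formulas for the $f$-vector and the Hilbert polynomial. This answers two problems posed by those authors. For an arbitrary finite abelian group, we show that the $f$-vectors of the claw tree polytopes have a rational generating function, and we find their growth rate.
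\end{abstract}

\noindent\textbf{Key words.} Face lattice, Polytopes, Toric singularities, Group-based phylogenetic models

\smallskip
\noindent\textbf{AMS subject classifications.} 52B20, 52B05, 14M25

\section{Introduction}
A phylogenetic tree records how a family of genes or species descends from a common ancestor. A standard way to model this history is to attach a Markov matrix to each edge. The probability of each pattern of nucleotides at the leaves is then a polynomial in the matrix entries, and these polynomials parametrize an algebraic variety.

In a \emph{group-based model} the matrices are invariant under a finite abelian group $G$, and a Fourier transform makes the variety toric \cite{evans,toricideal}. The Kimura-3 model \cite{kimura} is the case $G=\bZ_2\times\bZ_2$. The faces of the associated polytope index the torus orbits of the variety, and their normal cones govern its singularities; see \cite{cox} for this correspondence. The polytope of any tree is assembled from the polytopes of \emph{claw trees}, which have a single interior node \cite{binary,toricideal,toricfiber}.

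The vertices of these polytopes are easy to list. The facets were determined for $\bZ_2$ in \cite{binary}, for $\bZ_3$ in \cite{gorenstein,rosnes}, and for the Kimura-3 model by Mauhar, Rusinko and Vernon \cite{mrv}. Vodi\v{c}ka used the last result to prove that the Kimura-3 varieties are projectively normal \cite{normal}, and Dinu and Vodi\v{c}ka used it to compute their degrees for claw trees \cite{degrees}. It is also known that the ideals are generated in degree at most four \cite{complexity}, that the biologically meaningful points are smooth \cite{geometryofk3}, and that the Hilbert polynomial depends on the shape of a trivalent tree \cite{hilbert}.

A list of facets does not display which of them meet, or in what dimension. Accordingly, \cite{mrv} asks for a classification of the singularities of the Kimura-3 varieties, and for the $f$-vector and Hilbert polynomial of the $m$-claw tree (Open Problems 1 and 3 in the arXiv version). We know of no earlier solution to either problem.

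In this article we extend the facet description of \cite{mrv} to an explicit list of all faces, with their vertices and dimensions, and we solve both problems. The singular locus for the $m$-claw tree turns out to have three families of components. Their generic transversal singularities are the cones over the Segre varieties
\[
\bP^1\times\bP^{2m-5},\qquad \bP^2\times\bP^{m-1},\qquad \bP^2\times\bP^{3m-7}.
\]
For other groups we do not list the faces, but we show that their numbers always have a rational generating function.

\subsection*{Outline of Article}
In \S\ref{sec:background} we recall the facet inequalities, which come in three families. In \S\ref{sec:active} we sort the faces by the number of families that contain a tight inequality. This leads in \S\ref{sec:faces} to our main result, Theorem~\ref{thm:main}, to its extension to all trees, and to the $f$-vector. We determine the singular locus in \S\ref{sec:singular} and the Hilbert polynomial in \S\ref{sec:hilbert}. Arbitrary finite abelian groups are treated in \S\ref{sec:groups}, and we end with two open problems.

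\section{Polytopes for the Kimura-3 Model}
\label{sec:background}
Until \S\ref{sec:groups} we let $G=\bZ_2\times\bZ_2=\{0,a,b,c\}$. For $g\ne0$, let $\chi_g:G\to\bZ_2$ be the homomorphism with kernel $\{0,g\}$. We apply it entrywise to \emph{words} in $G^m$. The positions $j\in[m]=\{1,\dots,m\}$ are called \emph{columns}, and $ge_j$ is the word with $g$ in column $j$ and zero elsewhere. A \emph{flow} is a word whose entries sum to zero. A binary word is \emph{odd} or \emph{even} according to its number of ones.

\begin{definition}
Consider the affine space of real arrays $x=(x_j(h))_{j\in[m],\,h\in G}$ with $\sum_hx_j(h)=1$ for every $j$. Identify a flow $v$ with the $0/1$ array in which $x_j(v_j)=1$ for all $j$. The \emph{Kimura-3 polytope} $K(m)$ is the convex hull of the flows.
\end{definition}

For $g\neq0$ and an odd word $\varepsilon\in\bZ_2^m$, put
\[
\ell_{g,\varepsilon}(x)=\sum_{j=1}^m\ \sum_{h:\ \chi_g(h)\ne\varepsilon_j}x_j(h).
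\]
At a flow $v$ this is the Hamming distance from $\chi_g(v)$ to $\varepsilon$, which is odd.

\begin{theorem}[\cite{mrv}]
\label{thm:mrv}
For $m\ge3$, the polytope $K(m)$ is defined by the inequalities $x_j(h)\ge0$ together with the \emph{$A$-inequalities} $\ell_{g,\varepsilon}(x)\ge1$, for all $g\ne0$ and all odd $\varepsilon$.
\end{theorem}

Faces are always nonempty, and the polytope itself is a face. We identify a face with the set of flows it contains.

\begin{definition}
The \emph{support} of a face $F$ is $S=(S_1,\dots,S_m)$, where $S_j=\{v_j:v\in F\}$. The face is \emph{full} if $|S_j|\ge2$ for all $j$. An element $g\ne0$ is \emph{active} on $F$ if some $\ell_{g,\varepsilon}$ equals $1$ on all of $F$. For any sequence $S$ of nonempty subsets of $G$, let $\Pi(S)$ be the set of flows in $S_1\times\dots\times S_m$, and put
\[
d(S)=\sum_j(|S_j|-1),\qquad N_g=\{j:\chi_g\text{ is not constant on }S_j\}.
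\]
\end{definition}

If $|S_j|\geq3$, then $j$ lies in all three sets $N_g$. If $|S_j|=2$, then $S_j$ is a coset of some $\{0,g\}$, and $j$ lies in exactly the two sets other than $N_g$.

\begin{lemma}
\label{lem:tight}
Let $F$ be a face of $K(m)$, $m\geq 3$, with support $S$, and let $g\ne0$. Then $|N_g|\ne1$. The number of inequalities $\ell_{g,\varepsilon}\ge1$ that are tight on $F$ is $m$ if $N_g=\emptyset$, two if $|N_g|=2$, and at most one if $|N_g|\ge3$. The affine hull of $F$ is cut out by the equations $x_j(h)=0$ for $h\notin S_j$, together with any one tight $A$-inequality for each active $g$ with $N_g\ne\emptyset$.
\end{lemma}

\begin{proof}
The tight $\varepsilon$ are the common neighbors, in the cube, of the even words in $\chi_g(F)$. If $|N_g|\le1$ there is only one such word, so $N_g=\emptyset$. If $|N_g|=2$ there are two, at distance two, and they have two common neighbors. Conversely, two distinct odd words have either no common neighbor or two at distance two. Hence two tight inequalities force $|N_g|\le2$.

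By Theorem~\ref{thm:mrv}, the affine hull is cut out by all the tight inequalities. On arrays supported in $S$, each $\ell_{g,\varepsilon}$ is constant when $N_g=\emptyset$, and the two tight ones have sum $2$ when $|N_g|=2$. This gives the last claim.
\end{proof}

It is enough to classify full faces. Suppose that a face has exactly $n\ge2$ nonconstant columns. Deleting the other columns, and adding the sum of their entries to the first remaining one, maps it isomorphically onto a full face of $K(n)$. This changes neither the sets $N_g$ nor the active elements. The operation can be reversed for any choice of the $n$ columns and of the $m-n$ constant entries. No face has exactly one nonconstant column, and $K(2)$ is a tetrahedron, so we may take $n\ge3$.

\section{Faces with Prescribed Active Elements}
\label{sec:active}
Throughout this section we work in $K(n)$ with $n\ge3$. To construct a face we will often give a point $x\in K(n)$. The smallest face containing $x$ has the same support and the same tight inequalities as $x$.

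\subsection{Three Active Elements}
\begin{definition}
For a flow $p$ and a column $i$, the \emph{star} with \emph{center} $p$ and \emph{hub} $i$ is
\[
\St(p,i)=\{p\}\cup\{p+ge_i+ge_j: g\ne0,\ j\ne i\}.
\]
For a set $O$ of three columns, the \emph{Birkhoff face} $B(p,O)$ consists of the six flows obtained by adding $a,b,c$, in some order, to the entries of $p$ in $O$.
\end{definition}

\begin{lemma}
\label{lem:three}
The faces with three active elements are the nonempty subsets of stars, which are simplices, and the Birkhoff faces, which have dimension four.
\end{lemma}

\begin{proof}
The map $(\chi_a,\chi_b,\chi_c)$ is a bijection from $G$ onto the even words of length three. Therefore the triples $(\varepsilon^a,\varepsilon^b,\varepsilon^c)$ of odd words correspond bijectively to the pairs $(p,O)$, where $p$ is a flow and $O\subseteq[n]$ has odd size, through $\varepsilon^g=\chi_g(p)+\mathbf 1_O$. Adding column by column gives
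\begin{equation}
\label{eq:sum}
\sum_{g\ne0}\ell_{g,\varepsilon^g}(x)=\sum_{j\in O}\bigl(1+2x_j(p_j)\bigr)+2\sum_{j\notin O}\bigl(1-x_j(p_j)\bigr).
\end{equation}
A flow makes all three inequalities tight exactly when this sum is $3$. These flows form $\St(p,i)$ if $O=\{i\}$, they form $B(p,O)$ if $|O|=3$, and there are none if $|O|\ge5$.

A star is a simplex, because for $j\ne i$ and $g\neq0$ the coordinate $x_j(p_j+g)$ is nonzero only at its vertex $p+ge_i+ge_j$. So all its nonempty subsets are faces. The face $B(p,\{i,j,l\})$ is the polytope of $3\times3$ doubly stochastic matrices. Its facet $x_i(p_i+g)=0$ lies in $\St(p+ge_j+ge_l,i)$, so all its proper faces lie in stars.
\end{proof}

Observe that for $n=3$ the Birkhoff faces are the sets $\Pi(S)$ with $S_j=G\setminus\{p_j\}$ for a flow $p$. We call such an $S$ a \emph{Birkhoff support}.

\subsection{Two Active Elements}
For a word $p$ with sum $c$ and sets $C,I,J\subseteq[n]$, put
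\[
R(p;C,I,J)=\{p+ce_j:j\in C\}\cup\{p+ae_i+be_j:i\in I,\ j\in J,\ i\ne j\}.
\]

\begin{lemma}
\label{lem:two}
The full faces whose active elements are exactly $a$ and $b$ are the sets $R(p;C,I,J)$ with
\begin{equation}
\label{eq:CIJ}
C\cup I\cup J=[n],\quad |I|,|J|\ge2,\quad |I\cup J|\ge3,\quad\text{and }C\ne\emptyset\text{ if }n=3.
\end{equation}
Such a face has dimension $|C|+|I|+|J|-2$, and $N_a=C\cup J$, $N_b=C\cup I$. It has one such presentation for each pair of tight inequalities $\ell_{a,\varepsilon}$, $\ell_{b,\eta}$.
\end{lemma}

\begin{proof}
The pairs of odd words are the pairs $(\varepsilon,\eta)=(\chi_a(p),\chi_b(p))$, where $p$ has sum $c$. A flow $v$ makes both inequalities tight exactly when $v=p+ce_j$, or $v=p+ae_i+be_j$ with $i\ne j$. In the second case call $\{i,j\}$ the \emph{pair} of $v$. The word $\chi_c(v+p)$ is zero in the first case, and is the indicator of the pair in the second. Hence $c$ is active on a face made of such flows if and only if
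\begin{itemize}
\item[$(\dagger)$] some column belongs to every pair that occurs, or else no flow $p+ce_j$ occurs and all pairs lie within three columns.
\end{itemize}

Let $F$ be a full face on which both inequalities are tight and $c$ is not active. Every column is avoided by some pair, so $p_j\in S_j$ for all $j$. Let $C$, $I$, $J$ be the sets of $j$ for which $S_j$ contains $p_j+c$, $p_j+a$, $p_j+b$, respectively. Then $F=R(p;C,I,J)$ by Lemma~\ref{lem:tight}. Conditions \eqref{eq:CIJ} hold because $F$ is full and $(\dagger)$ fails.

Conversely, assume \eqref{eq:CIJ}. The set $R(p;C,I,J)$ is a face, since it is cut out by the two tight inequalities and the vanishing of some coordinates. For every column $l$ there are distinct $i\in I\setminus\{l\}$ and $j\in J\setminus\{l\}$. It follows that $(\dagger)$ fails, and that the support is related to $p,C,I,J$ as above. The two equations are independent on arrays with this support, so Lemma~\ref{lem:tight} gives the dimension.
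\end{proof}

\subsection{One Active Element}
Given an odd word $\varepsilon$ and a sequence $S$, put
\[
S_j^0=\{h\in S_j:\chi_c(h)=\varepsilon_j\},\qquad S_j^1=S_j\setminus S^0_j,\qquad D=\{j:|S^0_j|=2\}.
\]

\begin{definition}
The pair $(\varepsilon,S)$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $|S_j|\ge2$ and $S_j^0\ne\emptyset$ for all $j$;
\item[(ii)] $|N_a|,|N_b|\ge3$, $|N_c|\ge2$ and $|D|\ge2$;
\item[(iii)] when $n=|D|=3$, the sizes $|S_j|$ are not $3,3,2$ in any order, and $S$ is not a Birkhoff support.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:one}
The full faces whose only active element is $c$ are of two kinds:
\begin{itemize}
\item the nonempty sets $\Pi(S)$ in which every $S_j$ is a coset of $\{0,c\}$, of dimension $n$;
\item the sets $\{v\in\Pi(S):\ell_{c,\varepsilon}(v)=1\}$ with $(\varepsilon,S)$ admissible, of dimension $d(S)-1$.
\end{itemize}
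In both cases $S$ is the support. A face of the second kind arises from each of its tight $\varepsilon$.
\end{lemma}

\begin{proof}
Let $F$ be such a face. If $N_c=\emptyset$, then it is of the first kind by Lemma~\ref{lem:tight}. Conversely, for a set of the first kind, the point that is uniform on each $S_j$ satisfies the inequalities for $c$, and gives the value $n/2>1$ in those for $a$ and $b$.

Suppose that $N_c\ne\emptyset$, and let $\ell_{c,\varepsilon}$ be tight. Each flow $v\in F$ has $v_j\in S^1_j$ for exactly one $j$, and this $j$ is not the same for all $v$. This proves (i). The bounds on $|N_g|$ follow from Lemma~\ref{lem:tight}. If $D\subseteq\{i\}$, choose a word $p$ with $p_j\in S_j^0$ for all $j$. Its sum is $a$ or $b$, say $a$. Every flow of $F$ is then of the form $p+ae_j$ or $p+be_j+ce_i$, so $\ell_{b,\chi_b(p)}$ is tight. This contradiction proves (ii).

A Birkhoff support makes all three elements active. Suppose that $n=|D|=3$ and $|S_1|=|S_2|=3$, $|S_3|=2$. Write $S^1_j=\{h_j\}$ for $j=1,2$. Then $\chi_a(F)$ misses the even word beginning with $1+\chi_a(h_1),1+\chi_a(h_2)$. The other three even words have a common neighbor, so $a$ is active. This proves (iii).

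Now let $(\varepsilon,S)$ be admissible. Choose $\mu_j\ge0$ with sum $1$, positive exactly for $j\in N_c$. Define $x$ by spreading mass $\mu_j$ uniformly on $S^1_j$ and mass $1-\mu_j$ uniformly on $S^0_j$. Then $x$ has support $S$. Its image under $\chi_c$ is a convex combination of neighbors of $\varepsilon$, so all inequalities for $c$ hold and $\ell_{c,\varepsilon}(x)=1$. By Lemma~\ref{lem:tight}, it remains to arrange that $\ell_{g,\eta}(x)>1$ for $g\in\{a,b\}$ and all odd $\eta$. Each column $j\in D$ contributes at least $(1-\mu_j)/2$ to this value.

Suppose that $D\ne[n]$. The columns outside $D$ lie in $N_c$. Make $\rho=\sum_{j\in D}\mu_j$ small, and share $1-\rho$ equally among them. This suffices if $|D|\ge3$. If $|D|=2$, take $j\in N_g\setminus D$. It is enough to see that its contribution stays bounded away from zero as $\rho\to0$. For $n\ge4$, the mass of each element of $S_j$ does so. For $n=3$, the column $j$ lies in all three sets $N_a,N_b,N_c$, so $|S_j^1|=2$ and $\chi_g$ takes both values on $S^1_j$.

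If $D=[n]$, then $\ell_{g,\eta}(x)\ge(n-1)/2$, and the inequality is strict if some $S_j=G$. By (iii), the only case left is $n=3$ and $S_j=G\setminus\{p_j\}$, where $p$ is not a flow. Here $\chi_c(p_j)=1+\varepsilon_j$ for all $j$, so $p$ has sum $c$. The value $1$ would require $\eta_j=1+\chi_g(p_j)$ for all $j$, and this word is even.
\end{proof}

\subsection{No Active Elements}
\begin{lemma}
\label{lem:zero}
The full faces with no active element are the sets $\Pi(S)$ where $|S_j|\ge2$ for all $j$, $|N_g|\ge3$ for all $g\neq0$, and $S$ is not a Birkhoff support. Such a face has support $S$ and dimension $d(S)$.
\end{lemma}

\begin{proof}
The conditions are necessary by Lemmas~\ref{lem:tight} and~\ref{lem:three}. Assume them, and let $x$ be uniform on each $S_j$. Every column of $N_g$ contributes at least $1/3$ to $\ell_{g,\varepsilon}(x)$, and contributes $1/2$ unless $|S_j|=3$. So $x\in K(n)$, and $\ell_{g,\varepsilon}(x)=1$ forces $N_g$ to consist of three columns with $S_j=G\setminus\{p_j\}$.

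This equality can hold for at most one $g$. Indeed, if $n\ge4$, the remaining $S_j$ are cosets of $\{0,g\}$, so $N_{g'}=[n]$ for $g'\ne g$. If $n=3$, equality forces $\varepsilon_j=1+\chi_g(p_j)$ for all $j$. This word is odd only when $g$ is the sum of $p$, since that sum is nonzero.

By Lemma~\ref{lem:tight}, at most one $A$-inequality is therefore tight at $x$. Moving a little mass within one column of $N_g$ makes it strict. We obtain a point of $K(n)$ with support $S$ at which every $A$-inequality is strict.
\end{proof}

\section{The Face Description of the Kimura-3 Polytope}
\label{sec:faces}
\subsection{The Face Lattice}
We can now list all faces. They are given as sets of flows, so the order of the face lattice is inclusion.

\begin{theorem}
\label{thm:main}
The faces of $K(m)$ are its vertices and the faces obtained by inserting constant columns into a full face of $K(n)$, for $2\le n\le m$. The full faces of $K(2)$ are all sets of at least two flows. For $n\ge3$, the full faces of $K(n)$ are exactly the following, up to permuting $a,b,c$.
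\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|p{5cm}|l}
Active & Face $F$ & Conditions & Dimension\\ \hline
none & $\Pi(S)$ & all $|S_j|\ge2$, all $|N_g|\ge3$, and $S$ is not a Birkhoff support & $d(S)$\\
$c$ & $\Pi(S)\neq\emptyset$ & each $S_j$ is a coset of $\{0,c\}$ & $n$\\
$c$ & $\Pi(S)\cap\{\ell_{c,\varepsilon}=1\}$ & $(\varepsilon,S)$ is admissible & $d(S)-1$\\
$a,b$ & $R(p;C,I,J)$ & \eqref{eq:CIJ} holds & $|C|+|I|+|J|-2$\\
$a,b,c$ & a subset of a star & no column is constant & $|F|-1$\\
$a,b,c$ & $B(p,[3])$ & $n=3$ & $4$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Combine the reduction at the end of \S\ref{sec:background} with Lemmas~\ref{lem:three}, \ref{lem:two}, \ref{lem:one} and~\ref{lem:zero}.
\end{proof}

In codimension one, the first and third rows show that the $4m+3\cdot2^{m-1}$ inequalities of Theorem~\ref{thm:mrv} define distinct facets.

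Let $T$ be a tree whose interior nodes $u$ have degrees $m_u\ge3$. A flow on $T$ is a labeling of the edges by $G$ with sum zero at each interior node, and $K(T)$ is the convex hull of the flows. It is a fiber product: it consists of the arrays whose restriction to the edges at each $u$ lies in $K(m_u)$ \cite{binary,toricfiber}.

\begin{corollary}
\label{cor:trees}
Restriction is an order isomorphism from the faces $F$ of $K(T)$ onto the families $(F_u)$, where $F_u$ is a face of $K(m_u)$ and the faces at the two ends of each interior edge $e$ have the same support $S_e$ on $e$. Moreover,
\[
\dim F=\sum_u\dim F_u-\sum_{e\text{ interior}}(|S_e|-1).
\]
\end{corollary}

\begin{proof}
By the fiber product description, a face $F$ consists of all flows that restrict into certain faces $F'_u$. Flows that agree on an edge can be spliced along it. Hence the restriction $F_u$ of $F$ consists of those flows of $F'_u$ whose entries lie in the support of $F$, and this is a face. The $F_u$ determine $F$. Conversely, in a family with matching supports, each flow of each $F_u$ extends node by node to all of $T$. Finally, $F_u$ projects onto the simplex spanned by $S_e$ for every edge $e$ at $u$. So gluing along $e$ adds the dimensions of the two sides and subtracts $|S_e|-1$.
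\end{proof}

\subsection{The $f$-Vector}
To count faces, we need to know when a face lies in more than one star.

\begin{lemma}
\label{lem:hubs}
Let $F$ be a full face of $K(n)$ contained in a star. Assume that $n\ge4$, or that $n=3$ and $|F|\ge4$. Then $F$ lies in only one star, apart from the following cases, where $p$ is a word with sum $g\neq0$.
\begin{enumerate}
\item[(i)] The face $\{p+ge_j:j\in[n]\}$ lies in $n$ stars.
\item[(ii)] Let $i\neq i'$, and let $U$ be a subset of the four flows that agree with $p$ outside $\{i,i'\}$, not contained in $\{p+ge_i,p+ge_{i'}\}$. The face $\{p+ge_j:j\ne i,i'\}\cup U$ lies in two stars.
\end{enumerate}
The face determines $p$, and in case (ii) also $\{i,i'\}$ and $U$.
\end{lemma}

\begin{proof}
Let $F\subseteq\St(v,i)$. For $j\ne i$ the set $\Gamma_j=\{g\neq0:v+ge_i+ge_j\in F\}$ is nonempty. We claim that the hub $i$ determines the center $v$. We also claim that if $F$ has another hub $i'$, then there is a $g$ with $\Gamma_j=\{g\}$ for all $j\ne i,i'$.

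Let $n\ge4$. Choose flows of $F$ that differ from $v$ in three different columns other than $i$. After column $i$ is deleted, $v$ is the only word within distance one of all three. Next take distinct $j,l\notin\{i,i'\}$, $g\in\Gamma_j$ and $g'\in\Gamma_l$. The two corresponding flows differ in columns $j$ and $l$. Two flows in a star differ in at most two columns besides the hub, so these agree in column $i$. Thus $g=g'$.

Let $n=3$. Deleting the hub identifies stars with \emph{crosses}, the unions of a horizontal and a vertical line in $G\times G$. Two crosses meet in a line or in two points, which proves the first claim. Suppose that $j\ne i,i'$ and that $\Gamma_j$ contains $g\ne g'$. In columns $i,j$, the set $F+v$ contains $(g,g)$ and $(g',g')$, so it lies in the cross centered at $(g,g')$ or at $(g',g)$. Its other points have the form $(h,h)$ or $(h,0)$, and only one such point is in that cross. This contradicts $|F|\ge4$.

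Now suppose that $F$ has hubs $i$ and $i'$, and put $p=v+ge_i$. By the second claim, $F=\{p+ge_j:j\ne i,i'\}\cup U$, where the flows of $U$ agree with $p$ outside $\{i,i'\}$. Conversely, any such set has both hubs. If $U\subseteq\{p+ge_i,p+ge_{i'}\}$, fullness gives case (i), in which every column is a hub. Otherwise we are in case (ii). There a third hub is impossible: it would force $\Gamma_{i'}=\{g\}$ if $n\ge4$, and $|F|\le3$ if $n=3$.
\end{proof}

Write $f_m(t)=\sum_Ft^{\dim F}$, where $F$ runs over the faces of $K(m)$, and put
\[
q=1+t,\qquad s=2t+t^2,\qquad r=4t+4t^2+t^3.
\]

\begin{theorem}
\label{thm:fvector}
For $m\ge3$,
\[
f_m(t)=4^{m-1}+\sum_{n=2}^m\binom mn4^{m-n}E_n(t),
\]
where $E_2=6t+4t^2+t^3$,
\[
E_3=48t+480t^2+1380t^3+2176t^4+1968t^5+978t^6+240t^7+24t^8+t^9,
\]
and for $n\ge4$ we have $E_n=W_0+W_1+W_2+W_3$, plus $288t^2q^2$ when $n=4$, with
\begin{align*}
W_0&=(r+2t)^n-3\Bigl[(2t)^n+nr(2t)^{n-1}+\tbinom n2r^2(2t)^{n-2}\Bigr],\\
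W_1&=3\cdot2^{n-1}t^{-1}\Bigl[t^{n+1}+(r+t)^n-(2s)^n-ntq^2(2s)^{n-1}-2^{n-1}\tbinom n2q^4t^n\\
&\hspace{5cm}-t^n-nrt^{n-1}-\tfrac12\tbinom n2r^2t^{n-2}\Bigr],\\
W_2&=3\cdot4^{n-1}t^{-2}\Bigl[(q^3-1)^n-2s^n-2ntq^2s^{n-1}\\
&\hspace{5cm}+t^n\Bigl(1+nq(2+t)+\tbinom n2q^2(2-t^2-q^2)\Bigr)\Bigr],\\
W_3&=4^{n-1}t^{-1}\Bigl[nq(q^3-1)^{n-1}-3nt^{n-1}-3(n-1)t^n-3\tbinom n2q^2st^{n-2}\Bigr].
\end{align*}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we must show that $E_n$ counts the full faces of $K(n)$. First let $n\ge4$, and give a set $S_j$ the weight $t^{|S_j|-1}$.

\emph{No active element.} For fixed $g$, the choices of $S_j$ with $j\in N_g$ have total weight $r$, and the two cosets of $\{0,g\}$ have weight $2t$. Removing the supports with some $|N_g|\le2$ gives $W_0$. A support is removed twice only if $n=4$ and it consists of two cosets of one subgroup and two of another. We add back $3\cdot6\cdot(2t)^4=288t^4$ in that case.

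\emph{One active element.} There are three choices for it, say $c$. The first kind in Lemma~\ref{lem:one} contributes $2^{n-1}t^n$. For the second kind, fix one of the $2^{n-1}$ odd words $\varepsilon$. A column in $D$ has weight $tq^2$ and a column outside $D$ has weight $2s$, for a total of $r+t$. From $(r+t)^n$ we remove three disjoint families:
\begin{itemize}
\item $|D|\le1$, of weight $(2s)^n+ntq^2(2s)^{n-1}$;
\item $|D|=2$ and $D\in\{N_a,N_b\}$, of weight $2\binom n2(tq^2)^2(2t)^{n-2}$;
\item $|N_c|\le1$, of weight $t^n+nrt^{n-1}$.
\end{itemize}
Faces with $|N_c|=2$ arise from two words $\varepsilon$, so we also remove half of $\binom n2r^2t^{n-2}$. These supports meet the three families only when $n=4$, in weight $48t^4$, and half of that must be added back. Dividing by $t$ gives $W_1$, plus $576t^3$ when $n=4$.

\emph{Two active elements.} There are $3\cdot4^{n-1}$ choices of the two elements and of $p$. Give $(C,I,J)$ the weight $t^{|C|+|I|+|J|}$. The triples that cover $[n]$ have weight $(q^3-1)^n$. Those with $|I|\le1$ have weight $s^n+ntq^2s^{n-1}$, and likewise for $J$. Those with $|I|,|J|\le1$ have weight $t^n(1+2nq+nqt+n(n-1)q^2)$. Those with $I=J$ of size two have weight $\binom n2q^2t^{n+2}$.

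The remaining triples satisfy \eqref{eq:CIJ}. By Lemma~\ref{lem:tight}, each must be given a factor $1/2$ if $|C\cup I|=2$, and another if $|C\cup J|=2$. Each of these conditions has weight $\binom n2q^4t^n$. They hold together only when $n=4$, in weight $6t^4$, and a quarter of that must be added back. Dividing by $t^2$ gives $W_2$, plus $288t^2$ when $n=4$.

\emph{Three active elements.} There are $n4^{n-1}$ stars. Give a subset $F$ the weight $t^{|F|}$. In one star, the subsets with every $\Gamma_j$ nonempty have weight $q(q^3-1)^{n-1}$. Among them, those whose hub column is constant have weight $3t^{n-1}$. The faces in Lemma~\ref{lem:hubs}(i) have weight $3\cdot4^{n-1}t^n$, and those in (ii) have weight $3\cdot4^{n-1}\binom n2t^{n-2}(q^4-q^2)$. Removing the repetitions and dividing by $t$ gives $W_3$.

For $n=3$, the faces with zero, one and two active elements are counted in the same way by
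\begin{gather*}
(4t^2+t^3)^3-16t^6,\\
12t^3+12t^2\bigl(s^3+\tfrac32s^2\bigr)+72t^3(s^2+s)-72t^4-48t^5,\\
48\Bigl[t^4(q^3-1)+6t^3\bigl(q^3-1-\tfrac12s\bigr)+6t^2\bigl(\tfrac54t+2t^2+t^3\bigr)\Bigr].
\end{gather*}
The terms of the second line come from $N_c=\emptyset$, from $|D|=3$, from $|D|=2$, and from the two exclusions in condition (iii). Those of the third line come from $|I|+|J|=6,5,4$.

Subsets of stars with at least four flows are still counted by $W_3$, which gives $1008t^3+864t^4+336t^5+48t^6$. All $48$ pairs of flows that differ in every column lie in stars. Three points lie in a cross exactly when two of them share a coordinate. So from the $\binom{16}3$ triples of flows we discard the $32$ that differ pairwise in every column and the $48$ with a constant column, leaving $480$. The Birkhoff faces contribute $16t^4$. The total is $E_3$.
\end{proof}

\begin{exmp}
The $f$-vectors of $K(3)$ and $K(4)$ are
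\begin{gather*}
(16,120,528,1392,2176,1968,978,240,24),\\
(64,1344,12192,53280,127000,177984,153312,83016,28304,5904,696,40).
\end{gather*}
Setting $t=1$ shows that $K(m)$ has $(2m+24)\,32^{m-1}+O(24^m)$ faces in all.
\end{exmp}

\section{Singularities of the Kimura-3 Variety}
\label{sec:singular}
The Kimura-3 variety $X(T)$ is projectively normal \cite{normal}. It is therefore the toric variety of the normal fan of $K(T)$, taken with respect to the lattice $M$ generated by differences of flows. For a claw tree, $M$ consists of the integer arrays $y$ with column sums zero and $\sum_{j,h}y_j(h)h=0$ in $G$ \cite{normal}. For a general tree, $M$ is the fiber product of the lattices of its claws.

We call the functions $x_j(h)$ and $\sigma_{g,\varepsilon}=(\ell_{g,\varepsilon}-1)/2$ \emph{slacks}, and we omit $\varepsilon$ when it is determined. Slacks take integer values on flows. They define distinct facets, by Theorem~\ref{thm:main} and Corollary~\ref{cor:trees}. A set of $k$ slacks is \emph{free} if their linear parts map $M$ onto $\bZ^k$. By the smoothness criterion for toric varieties \cite{cox}, $X(T)$ is smooth along the orbit of a face $F$ if the slacks vanishing on $F$ are free, and singular there if they are linearly dependent. We call the face \emph{smooth} or \emph{singular} according to its orbit.

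Let $\delta_j(h,h')$ be the array with $-1$ at $(j,h)$, with $+1$ at $(j,h')$, and zero elsewhere. For a claw tree, $2\delta_j(h,h')\in M$.

\begin{lemma}
\label{lem:free}
Let $S$ be a support in $K(m)$ for which no $N_g$ is empty. Suppose that the linear parts of $k$ slacks $\sigma_{g,\varepsilon}$ map the elements of $M$ supported in $S$ onto $\bZ^k$. Then these slacks, together with all $x_j(h)$ for $h\notin S_j$, are free.
\end{lemma}

\begin{proof}
Choose an integer array with column sums zero and with any prescribed entries outside $S$. The differences $h'-h$, for $h,h'$ in a common $S_j$, generate $G$, because no $\chi_g$ vanishes on all of them. So we can move the array into $M$ by adding arrays $\delta_j(h,h')$ supported in $S$. The hypothesis then lets us adjust the other $k$ values.
\end{proof}

\begin{theorem}
\label{thm:singular}
For the $m$-claw tree, $m\ge3$, the irreducible components of the singular locus correspond to the following faces.
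\begin{enumerate}
\item[(I)] For $g\ne0$, all flows on which $\chi_g$ takes prescribed values in $m-2$ given columns.
\item[(II)] For $g\ne0$, a star $\St(p,i)$ with all the flows $p+ge_i+ge_j$ removed.
\item[(III)] The Birkhoff faces.
\end{enumerate}
Near its dense orbit, each component has a neighborhood in the variety that is the product of a torus and the affine cone over a Segre variety, as follows.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Type & Number of components & Dimension & Segre variety\\ \hline
I & $3\binom m2 2^{m-2}$ & $m+3$ & $\bP^1\times\bP^{2m-5}$\\
II & $3m\,4^{m-1}$ & $2m-2$ & $\bP^2\times\bP^{m-1}$\\
III & $\binom m3 4^{m-1}$ & $4$ & $\bP^2\times\bP^{3m-7}$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Let $F$ be contained in none of these faces. Since it avoids type I, all $|N_g|\ge3$, so exactly one slack $\sigma_g$ vanishes for each active $g$. We check the hypothesis of Lemma~\ref{lem:free}, which is empty if no element is active.
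\begin{itemize}
\item Suppose that only $c$ is active. Take $j\in N_c$, $h\in S^0_j$ and $h'\in S^1_j$. Then $2\delta_j(h,h')$ changes $\sigma_c$ by $1$.
\item Suppose that exactly $a,b$ are active. In Lemma~\ref{lem:two}, take $i\in I$ and $j\in J$. Then $2\delta_j(p_j,p_j+b)$ and $2\delta_i(p_i,p_i+a)$ change $(\sigma_a,\sigma_b)$ by $(1,0)$ and $(0,1)$.
\item Suppose that all three are active. Then $F$ lies in a star $\St(p,i)$. Since it avoids type II, for each $g\neq0$ some array $\delta^g=\delta_j(p_j,p_j+g)$ with $j\ne i$ is supported in $S$. The array $\delta^b+\delta^c-\delta^a$ lies in $M$ and changes $(\sigma_a,\sigma_b,\sigma_c)$ by $(1,0,0)$. The other unit vectors follow by symmetry.
\end{itemize}
Hence $F$ is smooth.

Now consider the listed faces, taking $g=c$. Their dimensions come from Theorem~\ref{thm:main}. By Lemma~\ref{lem:tight}, the slacks vanishing on them are exactly the terms of the following identities:
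\begin{align*}
\text{(I)}&&\sigma_{c,\varepsilon}+\sigma_{c,\varepsilon'}&=\sum_j\sum_{h\notin S_j}x_j(h),\\
\text{(II)}&&\sigma_a+\sigma_b+x_i(p_i+c)&=\sigma_c+\sum_{j\ne i}x_j(p_j+c),\\
\text{(III)}&&\sigma_a+\sigma_b+\sigma_c&=\sum_{j\in O}x_j(p_j)+\sum_{j\notin O}\sum_{h\ne p_j}x_j(h).
\end{align*}
The first two are checked column by column, and the third is \eqref{eq:sum}. The numbers $(\alpha,\beta)$ of terms on the two sides are $(2,2m-4)$, $(3,m)$ and $(3,3m-6)$.

If one slack for $c$ is omitted, the others are free by Lemma~\ref{lem:free}. For (I), use the array in the first case above. For (II), use $2\delta_j(p_j,p_j+h)$ with $j\ne i$ and $h=a,b$. For (III), use $2\delta_j(p_j+c,p_j+h)$ with $j\in O$ and $h=a,b$. So the vanishing slacks map $M$ onto
\[
\Bigl\{(y,z)\in\bZ^\alpha\times\bZ^\beta:\ \textstyle\sum y_i=\sum z_j\Bigr\}.
\]
The nonnegative vectors of this lattice form the semigroup of the cone over $\bP^{\alpha-1}\times\bP^{\beta-1}$. This gives the stated neighborhood, which is singular. Every proper subset of these slacks is free, so every larger face is smooth. Thus the listed faces are the maximal singular faces.

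Finally, faces of types I and III determine their defining data through their supports, and those of type II do so by Lemma~\ref{lem:hubs}. This gives the counts.
\end{proof}

For a face $Z$ of $K(m_u)$, let $\widehat Z$ be the face of $K(T)$ formed by all flows whose restriction at $u$ lies in $Z$.

\begin{corollary}
For any tree $T$, a face $F$ of $K(T)$ is singular if and only if some $F_u$ is singular. The components of the singular locus of $X(T)$ correspond to:
\begin{itemize}
\item the faces $\{v:v_e\in Q\}$, where the edge $e$ meets a node of degree three and $|Q|=2$;
\item the faces $\widehat Z$, where $Z$ has type I at a node with $m_u\ge4$ and none of its $m_u-2$ prescribed edges meets a node of degree three;
\item the faces $\widehat Z$, where $Z$ has type II or III.
\end{itemize}
In particular, a trivalent tree with $m$ leaves gives $6(2m-3)+160(m-2)$ components.
\end{corollary}

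\begin{proof}
If some $F_u$ is singular, the identities above give a dependence among the slacks vanishing on $F$. Suppose instead that every $F_u$ is smooth, and prescribe integer values for the linear parts of these slacks. At each node $u$, the preceding proof gives a lattice vector $y^u$ with the prescribed values. We make these vectors agree, working outward from a root. Let $e$ join $u$ to its child $u'$. The difference $y^u_e-y^{u'}_e$ is supported in $S_e$ and has sum zero. It is therefore column $e$ of an integer combination of differences of flows in $F_{u'}$. Adding that combination to $y^{u'}$ changes no prescribed value. The resulting vectors glue to an element of $M$, so $F$ is smooth.

The maximal singular faces are thus among the $\widehat Z$ with $Z$ of type I, II or III. Consider the restriction of $\widehat Z$ at a node $u'\neq u$. If $u'$ is not adjacent to $u$, it is all of $K(m_{u'})$. If $e$ joins them, it consists of all flows with $v_e\in S_e$, where $|S_e|\ge2$. This is singular only if $|S_e|=2$ and $m_{u'}=3$, in which case it is itself of type I. This accounts for all inclusions among the $\widehat Z$, and the list follows.
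\end{proof}

\section{The Hilbert Polynomial}
\label{sec:hilbert}
Dinu and Vodi\v{c}ka \cite{degrees} found the volume of $K(m)$ by inclusion and exclusion over violated $A$-inequalities. We apply their method to lattice points. Write $[z^i]$ for the coefficient of $z^i$, and put
\[
\Phi_k(z)=\sum_{y=0}^k(y+1)(k-y+1)z^y,\qquad \pi_m(i)=[z^{i-2}]\frac1{(1-z^2)(1-z)^m}.
\]

\begin{theorem}
For $m\ge3$ and $k\ge0$, the Hilbert polynomial of the Kimura-3 variety of the $m$-claw tree is given by
\begin{align*}
H_m(k)={}&\frac14\binom{k+3}3^m-3\cdot2^{m-2}\,[z^{k-2}]\frac{\Phi_k(z)^m}{1-z^2}\\
&+3\cdot4^{m-1}\sum_{i=0}^k\binom{i+m-1}{m-1}\pi_m(k-i)^2-m\,4^{m-1}\binom{k+3m-3}{3m}+\theta,
\end{align*}
where $\theta=0$ for odd $k$, and $\theta=\frac34(k/2+1)^m-3\cdot2^{m-2}\binom{k/2+m-1}{m}$ for even $k$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of nonnegative integer arrays with column sums $k$ and $\sum x_j(h)h=0$. The last condition says that $\ell_{g,\varepsilon}(x)\equiv k\pmod 2$ for two, and hence all three, values of $g$. By normality \cite{normal}, $H_m(k)$ counts the $x\in\Omega$ with all $\ell_{g,\varepsilon}(x)\ge k$. A violation has the form $\ell_{g,\varepsilon}=k-2-2\tau_g$ with an integer $\tau_g\ge0$. There is at most one for each $g$, since $\ell_{g,\varepsilon}+\ell_{g,\varepsilon'}\ge2k$ for $\varepsilon\neq\varepsilon'$. By the homogeneous form of \eqref{eq:sum}, three violations require $|O|=1$. Therefore
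\[
H_m(k)=\nu_0-3\cdot2^{m-1}\nu_1+3\cdot4^{m-1}\nu_2-m\,4^{m-1}\nu_3,
\]
where $\nu_i$ counts the points of $\Omega$ that violate a fixed set of $i$ inequalities of this kind.

Averaging over the four characters of $G$ gives $\nu_0=\frac14\binom{k+3}3^m+\frac34\bigl([z^k](1-z^2)^{-2}\bigr)^m$.

For $\nu_1$, fix $\ell_{c,\varepsilon}$. There are $(y+1)(k-y+1)$ columns that contribute $y$ to it. Counted with the sign $(-1)^{x_j(b)+x_j(c)}$, they add up to $1$ if $y$ and $k-y$ are even, and to $0$ otherwise. Averaging the signed and unsigned counts imposes the parity condition for $a$. So $2\nu_1=[z^{k-2}]\Phi_k^m/(1-z^2)$, plus $\binom{k/2+m-1}m$ when $k$ is even.

In the last two cases we translate each column by the word $p$ of Lemma~\ref{lem:two} or Lemma~\ref{lem:three}. Let $\alpha,\beta,\gamma$ be the sums of $x_j(a),x_j(b),x_j(c)$ over $j\ge2$, and put
\[
Y=[z^{k-5}](1-z)^{-2m}(1-z^2)^{-m-1}.
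\]

For $\nu_2$ we have $\ell_a=\sum_j(x_j(b)+x_j(c))$ and $\ell_b=\sum_j(x_j(a)+x_j(c))$. First ignore the conditions $x_j(0)\ge0$. Summing over $i=\sum_jx_j(c)$, the count is $U=\sum_i\binom{i+m-1}{m-1}\pi_m(k-i)^2$. Since $\ell_a+\ell_b<2k$, at most one $x_j(0)$ is negative. If $x_1(0)=-1-\xi$ with $\xi\ge0$, then
\begin{gather*}
x_1(a)=3+\xi+2\tau_a+\beta+\gamma,\qquad x_1(b)=3+\xi+2\tau_b+\alpha+\gamma,\\
x_1(c)+\xi+\alpha+\beta+2(\gamma+\tau_a+\tau_b)=k-5.
\end{gather*}
There are $Y$ such arrays, so $\nu_2=U-mY$.

For $\nu_3$, take $O=\{1\}$. Then $\ell_a=x_1(0)+x_1(a)+\beta+\gamma$, and symmetrically for $b$ and $c$. The three violations are equivalent to
\[
x_1(0)+\alpha+\beta+\gamma+\tau_a+\tau_b+\tau_c=k-3,\qquad x_1(a)=1+\alpha+\tau_b+\tau_c-\tau_a,
\]
with the symmetric formulas for $x_1(b)$ and $x_1(c)$. The first equation involves $3m+1$ nonnegative unknowns and has $\binom{k+3m-3}{3m}$ solutions. Any two of $x_1(a),x_1(b),x_1(c)$ have positive sum, so at most one is negative. If $x_1(a)=-1-\xi$, eliminating $\tau_a$ gives
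\[
x_1(0)+\xi+\beta+\gamma+2(\alpha+\tau_b+\tau_c)=k-5,
\]
which again has $Y$ solutions. So $\nu_3=\binom{k+3m-3}{3m}-3Y$. The terms involving $Y$ cancel in $H_m(k)$, and the formula follows.
\end{proof}

\begin{exmp}
The formula gives $H_5(2)=19936$. The ideal of the $5$-claw tree therefore contains $\binom{257}2-19936=12960$ independent quadrics, in agreement with the machine computation in \cite{complexity}.
\end{exmp}

\section{Face Numbers for Other Groups}
\label{sec:groups}
Now let $G$ be any finite abelian group, of order $\kappa\ge2$. Define flows and the polytope of the $m$-claw tree as before, and let $f_{G,m}(t)=\sum_Ft^{\dim F}$, summed over its faces. The proof below starts from the zero-sum argument familiar from Gomory's group problem \cite{gomory}.

\begin{theorem}
\label{thm:groups}
The series $\sum_mf_{G,m}(t)z^m$ is a rational function of $t$ and $z$. For every $t>0$,
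\[
\lim_{m\to\infty}f_{G,m}(t)^{1/m}=\kappa(1+t)^{\kappa-1}.
\]
\end{theorem}

\begin{proof}
A face $F$ is the set of flows minimizing a cost $\sum_jw_j(v_j)$. We may allow $w_j=\infty$ outside $S_j$, and we normalize $\min w_j=0$. Let $Z_j$ be the zero set of $w_j$. Any $\kappa$ elements of $G$ have a nonempty subsequence with sum zero. Applying this to differences $v_j-p_j$ with $p_j\in Z_j$ shows that
\begin{equation}
\label{eq:few}
\text{every flow of $F$ has fewer than $\kappa$ entries of positive cost.}
\end{equation}

\emph{Classes of columns.} Call two columns equivalent if exchanging them preserves $F$. The number of classes is bounded in terms of $G$. To see this, take $w_j=\infty$ outside $S_j$, and consider the columns with a given pair $(Z_j,S_j)=(Z,Q)$. For $h\in Q$, let $j$ maximize $w_j(h)$ among them, and take $v\in F$ with $v_j=h$. If $i$ is another such column and $v_i\in Z$, exchanging the two entries shows that $w_i(h)=w_j(h)$. By \eqref{eq:few}, all but at most $\kappa^2$ of these columns have the same cost function, and so are equivalent. By averaging, we may now assume that $w$ is constant on each class.

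\emph{Enlarging a class.} Call a class \emph{large} if it has at least $2\kappa^2$ columns. Fix one, with support $Q$ and zero set $Z$. By \eqref{eq:few}, every flow of $F$ has in this class two disjoint blocks, each made of $\kappa$ equal entries from $Z$. A block has sum zero, so it can be replaced by $\kappa$ copies of any element of $Z$. Thus $Z$ is the set of elements that occur at least $\kappa$ times in this class in some flow of $F$, and it does not depend on $w$.

Add $\kappa$ columns to the class, with the same cost function, and let $F'$ be the resulting face. Inserting or deleting a block preserves the cost. So $F'$ is obtained from $F$ by inserting blocks and permuting the class, and $F$ is recovered by deleting blocks. In particular, any cost that is constant on the class and defines one of the two faces also defines the other. It follows that their classes correspond, and that $F\mapsto F'$ is a bijection between the faces with the respective partitions into classes.

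We claim that $\dim F'=\dim F+\kappa(|Q|-1)$. The number $d(S)-\dim F$ is the dimension of the space of tuples of functions $\varphi_j:S_j\to\bR$, each taken modulo constants, for which $\sum_j\varphi_j(v_j)$ is constant on $F$. For $h\in Q$ and $h'\in Z$, some flow of $F$ has these two entries in any two given columns of the class. Exchanging them shows that all $\varphi_j$ in the class agree. Replacing a block shows that they are constant on $Z$. The same holds for $F'$, so the two spaces are isomorphic, which proves the claim.

\emph{Rationality.} Up to permuting columns, every face arises by such enlargements from one of the finitely many faces whose classes all have fewer than $2\kappa^2+\kappa$ columns. Counting faces together with an ordering of their classes, we see that $\sum_mf_{G,m}(t)z^m/m!$ is a finite linear combination of products. Each product consists of a monomial in $t,z$ and one factor
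\[
\sum_{i\ge0}t^{i\kappa(|Q|-1)}\frac{z^{n+i\kappa}}{(n+i\kappa)!}
\]
for each large class, where $n$ is its initial size. Up to a polynomial in $z$, this factor is a combination of the functions $\exp(\zeta t^{|Q|-1}z)$ with $\zeta^\kappa=1$. The whole series is therefore a combination of finitely many terms $z^ie^{\lambda(t)z}$, where $\lambda$ is a polynomial and the coefficients are Laurent polynomials in $t$. Such a term corresponds to $i!\,z^i/(1-\lambda z)^{i+1}$ in the ordinary generating function.

\emph{Growth.} The same products show that the upper limit is at most the largest value of $\sum t^{|Q|-1}$, summed over the large classes of a face. Suppose that two large classes have the same support $Q$, and that their zero sets share an element $h'$. For $h\in Q$, some flow of $F$ has $h$ in one class and $h'$ in the other, in either order. Exchanging these entries shows that the two cost functions are equal, so the classes coincide. Hence each $Q$ occurs at most $|Q|$ times, and the sum is at most $\sum_Q|Q|t^{|Q|-1}=\kappa(1+t)^{\kappa-1}$.

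For the lower bound, fix $g\ne0$. Choose a word $p$ with sum $-g$ and sets $S_j\ni p_j$, with $S_1=G$. Within $S_j$, give $p_j$ cost $0$, give $p_j+g$ cost $2$, and give the other elements cost $1$. The least cost of a flow in $\Pi(S)$ is $2$. The resulting face contains the affinely independent flows $p+ge_1$ and $p+(g-h)e_1+he_j$, for $j\ge2$ and $p_j+h\in S_j\setminus\{p_j\}$. So it determines $S$, and its dimension lies between $d(S)-\kappa$ and $d(S)$. It arises from only $O(m^2)$ words $p$, because $p$ is within distance two of each of its flows. Summing over $p$ and $S$ shows that $f_{G,m}(t)$ is at least a positive constant times $m^{-2}\bigl(\kappa(1+t)^{\kappa-1}\bigr)^m$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:main} and Corollary~\ref{cor:trees} describe every torus orbit of every Kimura-3 variety. Equivalently, they list all patterns of vanishing Fourier coordinates that occur on it, and \S\ref{sec:singular} tells which of these patterns belong to singular points. Each generic singularity in Theorem~\ref{thm:singular} is a cone over a Segre variety, and so has a small resolution. This suggests a global question.

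\begin{op}
Does $X(T)$ have a small toric resolution for every tree $T$?
\end{op}

For the Kimura-3 model, Theorem~\ref{thm:fvector} makes the rational series of Theorem~\ref{thm:groups} explicit. For other groups we have found only its radius of convergence.

\begin{op}
Determine the poles of $\sum_mf_{G,m}(t)z^m$, and their orders, in terms of $G$.
\end{op}

\end{document}
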